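\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ns}{\mathcal{N}_s}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\e}{\varepsilon}

\title{Nonexistence and classification results for fractional Neumann problems in the half space and in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the equation $\Ds u=u^q$ with the nonlocal Neumann condition in the half space and, more generally, in an arbitrary open cone of $\R^N$. We prove that there is no positive solution for any subcritical exponent $q$. In the half space this range is optimal, and the result was known only for $N=1$ and bounded solutions of finite energy. At the critical exponent we show that every positive solution in the half space has finite energy and is symmetric in the sense of hyperbolic geometry. No global bound, decay or energy condition is imposed, and the cone need not be convex or regular. As applications we obtain a priori bounds in bounded domains and a fractional version of the uniqueness theorem of Lin, Ni and Takagi, both in the full subcritical range.
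\end{abstract}

\section{Introduction}

This paper deals with the fractional Neumann problem
\begin{equation}\label{P}
\left\{
\begin{aligned}
\Ds u&=u^q,\quad u\ge 0 &&\qquad\text{in }\Omega,\\
\Ns u&=0 &&\qquad\text{in }\R^N\setminus\overline\Omega .
\end{aligned}
\right.
\end{equation}
Here $N\ge1$, $s\in(0,1)$, $q>0$, and $\Omega\subset\R^N$ is an \emph{open cone}, that is, a nonempty open set with $t\Omega=\Omega$ for all $t>0$. The main example is the half space $\R^N_+=\{x_1>0\}$. The two operators are
\[
\Ds u(x)=c_{N,s}\,\mathrm{P.V.}\!\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy,\qquad
\Ns u(x)=c_{N,s}\int_{\Omega}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy .
\]
The condition $\Ns u=0$ was introduced by Dipierro, Ros-Oton and Valdinoci \cite{DRV}. We set
\[
\alpha=\frac{N-2s}{2},\qquad q_*=\frac{N+2s}{N-2s}\ \text{ if }N>2s,\qquad q_*=\infty\ \text{ if }N\le 2s .
\]

Solutions are understood in a local weak sense. For an open set $\Omega$, write $Q_\Omega=\R^{2N}\setminus(\R^N\setminus\Omega)^2$, $\delta u(x,y)=u(x)-u(y)$ and
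\[
\E_\Omega(u,\phi)=\frac{c_{N,s}}{2}\iint_{Q_\Omega}\frac{\delta u\,\delta\phi}{|x-y|^{N+2s}}\,dx\,dy .
\]
Let $X$ be the space of functions $u\in L^\infty_{loc}(\R^N)$ such that
\[
\int_{\R^N}\frac{|u(x)|}{1+|x|^{N+2s}}\,dx<\infty,\qquad
\iint_{Q_\Omega\cap(B_R\times B_R)}\frac{(\delta u)^2}{|x-y|^{N+2s}}\,dx\,dy<\infty\quad\text{for all }R>0,
\]
and let $X_c$ consist of its compactly supported elements. We say that $u\in X$ solves $\Ds u=g$ in $\Omega$ with the Neumann condition if
\begin{equation}\label{weak}
\E_\Omega(u,\phi)=\int_\Omega g\phi\,dx\qquad\text{for all }\phi\in X_c .
\end{equation}
A solution of \eqref{P} is a nonnegative $u\in X$ satisfying \eqref{weak} with $g=u^q$. The only requirement at infinity is thus the one needed to define $\Ds u$. Our first main result is a Liouville theorem.

\begin{theorem}\label{T1}
Let $\Omega\subset\R^N$ be any open cone, and let $0<q<q_*$. Then $u\equiv0$ is the only solution of \eqref{P}.
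\end{theorem}

The second one describes all solutions in the half space at the critical exponent.

\begin{theorem}\label{T2}
Let $N>2s$, $q=q_*$ and $\Omega=\R^N_+$, and let $u\not\equiv0$ solve \eqref{P}. Then $\E_\Omega(u,u)<\infty$. Moreover, there are $\xi\in\partial\R^N_+$, $\mu>0$ and a bounded continuous function $\Phi:[-1,1]\setminus\{0\}\to(0,\infty)$ such that
\[
u(x)=\Bigl(\frac{\mu}{\mu^2+|x-\xi|^2}\Bigr)^{\alpha}\,
\Phi\Bigl(\frac{2\mu x_1}{\mu^2+|x-\xi|^2}\Bigr)\qquad\text{for }x_1\ne0 .
\]
The function $t\mapsto t^\alpha\Phi(t)$ is nondecreasing on $(0,1]$.
\end{theorem}

In other words, $x_1^\alpha u$ is a radial nonincreasing function on the hyperbolic space $\R^N_+$.

We next turn to a bounded Lipschitz domain $\Omega$. If $x_k\in\Omega$ and $r_k\to0$, then a subsequence of $(\Omega-x_k)/r_k$ converges to $\R^N$ or, up to a rotation, to the epigraph of a Lipschitz function. We call $\Omega$ \emph{conical at small scales} if every such limit is a translate of a cone. Domains of class $C^1$ and Lipschitz polyhedra, convex or not, have this property.

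\begin{theorem}\label{T3}
Let $\Omega$ be a bounded Lipschitz domain which is conical at small scales. Let $1<q<q_*$ and $0\le q_0<q$, and let $b\in C(\overline\Omega)$ be positive. There is a constant $C=C(N,s,q,q_0,b,\Omega)$ with the following property. If $A\ge1$ and the Carath\'eodory function $f$ satisfies
\[
|f(x,t)-b(x)t^q|\le A^{q-q_0}(A+t)^{q_0}\qquad\text{for }x\in\Omega,\ t\ge0,
\]
then every nonnegative solution of $\Ds u=f(x,u)$ in $\Omega$ with the Neumann condition satisfies $\|u\|_{L^\infty(\R^N)}\le CA$.
\end{theorem}

\begin{corollary}\label{C4}
Let $\Omega$ and $q$ be as in Theorem~\ref{T3}. There are $C,\lambda_0>0$ such that, for every $\lambda>0$, all nonnegative solutions of
\[
\Ds u+\lambda u=u^q\quad\text{in }\Omega,\qquad \Ns u=0\quad\text{in }\R^N\setminus\overline\Omega
\]
satisfy $u\le C\lambda^{1/(q-1)}$. If $\lambda<\lambda_0$, the only such solutions are the constants $0$ and $\lambda^{1/(q-1)}$.
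\end{corollary}

The closest earlier result is due to Cinti, Talluri and Weth. In its statement, finite energy means that $\E_\Omega(u,u)<\infty$ and $u\in L^{q_*+1}(\Omega)$.

\begin{theorem}[see \cite{CTW}]\label{TCTW}
Let $N>2s$ and $\Omega=\R^N_+$.
\begin{itemize}
\item[(i)] For $q=q_*$, problem \eqref{P} has a nontrivial weak solution of finite energy.
\item[(ii)] For $N=1$ and $1<q<q_*$, it has no nontrivial bounded solution of finite energy.
\end{itemize}
\end{theorem}

The solutions in (i) are bounded, as we check in the appendix. Hence the bound $q<q_*$ in Theorem~\ref{T1} is optimal, and the class described in Theorem~\ref{T2} is nonempty. Further results on the critical problem are in \cite{MN,DDPV}, and symmetry results under conditions at infinity are in \cite{LT}.

We now comment on the background. For $s=1$, the Neumann problem in the half space reduces by even reflection to the theorem of Gidas and Spruck \cite{GS1}. The rescaling method of \cite{GS2} then leads to the a priori bounds and the uniqueness theorem of Lin, Ni and Takagi \cite{LNT}. For $s\in(0,1)$, the Liouville theorem in $\R^N$ is proved in \cite{JLX}, and the Dirichlet problem in the half space is treated in \cite{FW1,FW2,CFY}. Fall and Weth \cite{FW2} stress that such theorems must be free of integrability hypotheses if they are to yield a priori bounds for nonlocal problems.

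The nonlocal Neumann condition allows no reflection across the boundary, and the moving plane argument of \cite{FW2} relies on an explicit Green function which is not available here. Theorem~\ref{TCTW}(ii) is instead derived from a Pohozaev identity. That proof needs decay of $u$ in all directions, and the case $N\ge2$ is left open in \cite{CTW}. Theorem~\ref{T1} settles this case and also removes the boundedness and energy assumptions. Results of the type of Theorem~\ref{T3} and Corollary~\ref{C4} were obtained by Cinti and Colasuonno \cite{CC} in a smaller range of exponents.

Our main observation is that the nonlocal Neumann problem in a cone is compatible with every Kelvin transform centered at the vertex. In terms of $|x|^\alpha u$, the energy has a kernel which is even and decreasing in $\log(|y|/|x|)$, whatever the shape of the cone. Spheres can therefore be moved although planes cannot. The argument uses so little of the boundary condition that it also covers mixed Dirichlet--Neumann conditions, the regional fractional Laplacian, and coefficients which jump across conical interfaces; see Theorem~\ref{Tgen}. In the critical case, the alternative that the spheres never stop is excluded by a stability argument.

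Several of the tools are known. The method of moving spheres was developed in \cite{LZ} and applied to fractional equations in \cite{FW1,JLX,CLZ}. Conformal invariance of the regional operator in the half space is used in \cite{FJX}. For the fractional Laplacian in $\R^N$, the substitution in Section~\ref{S3} is the ground state representation of \cite{FLS}; see also \cite{DG}. Our maximum principles for antisymmetric functions are modeled on those of Jarohs and Weth \cite{JW}. We do not decide whether the profile $\Phi$ in Theorem~\ref{T2} is unique, and we do not treat $q>q_*$.

Section~\ref{S2} sets up a general class of problems and collects basic inequalities. Section~\ref{S3} establishes the Kelvin invariance, and Section~\ref{S4} derives a monotonicity result from it. Theorems~\ref{T1} and \ref{T2} are proved in Sections~\ref{S5} and \ref{S6}, and the results on bounded domains in Section~\ref{S7}. The appendix contains two auxiliary lemmas.

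\section{Preliminaries}\label{S2}

We write $t^\pm=\max\{\pm t,0\}$. Relations between measurable functions are meant almost everywhere.

Let $\Omega\subset U$ be nonempty open subsets of $\R^N$, and let $\omega:\R^{2N}\to[0,\Lambda]$ be measurable and symmetric. Put
\[
K(x,y)=\frac{\omega(x,y)}{|x-y|^{N+2s}},\qquad
\E(u,\phi)=\frac12\iint\delta u\,\delta\phi\,K\,dx\,dy .
\]
The spaces $X$ and $X_c$ are defined as in the introduction, with the weight $\omega$ in place of $1_{Q_\Omega}$, and with the additional requirement that their elements vanish outside $U$. For $u\in X$ and $\phi\in X_c$, the integral $\E(u,\phi)$ converges absolutely. To see this, let $\phi$ be supported in $B_R$, and use the Cauchy--Schwarz inequality on $B_{2R}\times B_{2R}$ and the weighted integrability of $u$ elsewhere. Since elements of $X$ are locally bounded, products and Lipschitz compositions preserve the local finiteness of the energy.

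We shall study nonnegative $u\in X$ with
\begin{equation}\label{G}
\E(u,\phi)=\int_\Omega u^q\phi\,dx\qquad\text{for all }\phi\in X_c ,
\end{equation}
under the following hypotheses.
\begin{itemize}
\item[(H1)] $\Omega$ and $U$ are cones, and $\omega(tx,t'y)=\omega(x,y)$ for all $t,t'>0$.
\item[(H2)] $\omega>0$ on $\Omega\times U$.
\item[(H3)] There is $c_0>0$ with $\int_{B_r(x)}\omega(x,y)\,dy\ge c_0r^N$ for all $x\in\Omega$ and $r>0$.
\end{itemize}
Problem \eqref{P} corresponds to $U=\R^N$ and $\omega=c_{N,s}1_{Q_\Omega}$, and then (H1)--(H3) hold for every open cone $\Omega$. With the same $\omega$ and a smaller cone $U$, we get the Neumann condition on $U\setminus\overline\Omega$ and the Dirichlet condition outside $U$. The regional fractional Laplacian corresponds to $U=\Omega$ and $\omega=c_{N,s}1_{\Omega\times\Omega}$. In that case (H3) is a density condition, which Lipschitz cones satisfy.

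We repeatedly use the elementary identity
\begin{equation}\label{prod}
\delta u\,\delta(\zeta^2u)=\bigl(\delta(\zeta u)\bigr)^2-u(x)u(y)(\delta\zeta)^2 .
\end{equation}
The next lemma is a Picone inequality. We state it abstractly because it will be applied to two different forms.

\begin{lemma}\label{Picone}
Let $(Z,m)$ be a $\sigma$-finite measure space, let $M\ge0$ be a symmetric kernel on $Z\times Z$, and let $W\ge0$. Put
\[
\cB(f,g)=\frac12\iint\delta f\,\delta g\,M\,dm\,dm+\int Wfg\,dm .
\]
Let $z,h\ge0$ and $\cB(\eta,\eta)<\infty$. Suppose that, for every $\e>0$ and $\phi_\e=\eta^2/(z+\e)$, the integrals in $\cB(z,\phi_\e)$ converge absolutely and $\cB(z,\phi_\e)\ge\int h\phi_\e\,dm$. Then
\[
\int_{\{z>0\}}\frac{h}{z}\,\eta^2\,dm\le\cB(\eta,\eta),\qquad
\int_{\{z=0\}}\eta(x)^2\int_Z z(y)M(x,y)\,dm(y)\,dm(x)=0 .
\]
\end{lemma}

\begin{proof}
Let $z_\e=z+\e$ and $D_\e(x,y)=z_\e(x)z_\e(y)(\delta(\eta/z_\e))^2$. Then $\delta z\,\delta\phi_\e=(\delta\eta)^2-D_\e$ and $z\phi_\e\le\eta^2$. Therefore
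\[
\int h\phi_\e\,dm+\frac12\iint D_\e M\,dm\,dm\le\cB(\eta,\eta).
\]
The first assertion follows by monotone convergence. If $z(x)=0<z(y)$, then $\e D_\e(x,y)\to\eta(x)^2z(y)$ as $\e\to0$. Multiplying the inequality by $\e$ and applying Fatou's lemma gives the second assertion.
\end{proof}

\begin{lemma}\label{super}
Assume (H2). Let $z\in X$ and $h\in L^\infty_{loc}(\R^N)$ be nonnegative, with $z\not\equiv0$ and $\E(z,\phi)\ge\int h\phi\,dx$ for all nonnegative $\phi\in X_c$. Then $z>0$ in $U$, and
\[
\int_U\frac hz\,\eta^2\,dx\le\E(\eta,\eta)\qquad\text{for all }\eta\in X_c .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{Picone} applies to $\cB=\E$ and every $\eta\in X_c$. Taking $\eta\in C_c^\infty(U)$, we see that $\int z(y)K(x,y)\,dy=0$ for a.e. $x\in U$ with $z(x)=0$. If these points form a set of positive measure, then $z=0$ in $\Omega$ by (H2). The same relation for $x\in\Omega$ then gives $z=0$ in $U$, a contradiction. So $z>0$ in $U$, and the inequality follows from Lemma~\ref{Picone}.
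\end{proof}

\begin{lemma}\label{small}
Assume (H3). There is $c_1>0$ such that, if $\phi\in X_c$ vanishes outside a set $A$ with $0<|A|<\infty$, then
\[
\E(\phi,\phi)\ge c_1|A|^{-2s/N}\int_\Omega\phi^2\,dx .
\]
\end{lemma}

\begin{proof}
We have $\E(\phi,\phi)\ge\int_A\phi(x)^2\int_{\R^N\setminus A}K(x,y)\,dy\,dx$. For $x\in\Omega$, the inner integral is at least $r^{-N-2s}(c_0r^N-\Lambda|A|)$ for every $r>0$. Choose $r^N=2\Lambda|A|/c_0$.
\end{proof}

We end this section with two facts on the Neumann problem in a general open set.

\begin{lemma}\label{neu}
Let $u\in X$ satisfy \eqref{weak} with $g\in L^\infty_{loc}(\R^N)$. Then $u$ has a representative which is continuous in $\R^N\setminus\partial\Omega$, and
\begin{equation}\label{avg}
u(x)\int_\Omega\frac{dy}{|x-y|^{N+2s}}=\int_\Omega\frac{u(y)}{|x-y|^{N+2s}}\,dy\qquad\text{for }x\notin\overline\Omega .
\end{equation}
If $\zeta\in C_c^\infty(B_2)$ is fixed with $\zeta=1$ on $B_1$, and $\zeta_R=\zeta(\cdot/R)$, then
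\begin{equation}\label{cacc}
\E_\Omega(\zeta_Ru,\zeta_Ru)\le\int_\Omega gu\,\zeta_R^2\,dx+CR^{-2s}\int_{\R^N}\frac{u^2}{(1+|x|/R)^{N+2s}}\,dx ,
\end{equation}
where $C$ depends only on $N$, $s$ and $\zeta$.
\end{lemma}

\begin{proof}
Test functions in $C_c^\infty(\Omega)$ show that $\Ds u=g$ in $\Omega$ in the sense of distributions. Locally bounded distributional solutions with bounded right hand side are continuous; see for instance the appendix of \cite{FW2}. Test functions in $C_c^\infty(\R^N\setminus\overline\Omega)$ give \eqref{avg}, and hence continuity outside $\overline\Omega$. For \eqref{cacc}, take $\phi=\zeta_R^2u$ and use \eqref{prod}, the inequality $2u(x)u(y)\le u(x)^2+u(y)^2$, and the bound
\[
\int_{\R^N}\frac{(\delta\zeta_R)^2}{|x-y|^{N+2s}}\,dy\le CR^{-2s}(1+|x|/R)^{-N-2s}.\qedhere
\]
\end{proof}

\section{Kelvin invariance in cones}\label{S3}

In this section $N>2s$ and (H1) holds. For $\rho>0$ and $x,y\ne0$ we write
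\[
x^\rho=\frac{\rho^2x}{|x|^2},\qquad u_\rho(x)=\Bigl(\frac\rho{|x|}\Bigr)^{2\alpha}u(x^\rho),\qquad
\hat u(x)=|x|^\alpha u(x),\qquad \tau(x,y)=\log\frac{|y|}{|x|}.
\]
Then $\widehat{u_\rho}(x)=\hat u(x^\rho)$. The measure $d\nu=|x|^{-N}dx$ is invariant under dilations and under the inversions $x\mapsto x^\rho$. Define
\[
J(x,y)=(|x||y|)^{\frac{N+2s}2}K(x,y)=\omega(x,y)\Bigl(2\cosh\tau-2\,\frac{x\cdot y}{|x||y|}\Bigr)^{-\frac{N+2s}2},
\]
and $J^\rho(x,y)=J(x,y^\rho)$. By (H1), $\omega$ depends only on the directions of $x$ and $y$, and inversions do not change directions. Hence
\begin{equation}\label{inv}
J(x^\rho,y^\rho)=J(x,y),\qquad J^\rho(x,y)=J^\rho(y,x).
\end{equation}
For $x,y\in B_\rho$ we have $|\tau(x,y)|<\tau(x,y^\rho)$, so that
\begin{equation}\label{mon}
J^\rho\le J\quad\text{on }B_\rho\times B_\rho,\quad\text{with strict inequality where }\omega>0 .
\end{equation}
We also note that
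\begin{equation}\label{int}
\sup_{x\ne0}\int\min\{\tau^2,1\}\,e^{\alpha|\tau|}J(x,y)\,d\nu(y)<\infty .
\end{equation}
Indeed, by scaling we may take $|x|=1$. For $|\tau|\le1$ the integrand is at most $C|x-y|^{2-N-2s}$, and for $|\tau|\ge1$ it is at most $Ce^{-2s|\tau|}$. In particular,
\[
V(x)=\int(\cosh(\alpha\tau)-1)\,J(x,y)\,d\nu(y)
\]
is nonnegative, bounded and homogeneous of degree zero.

Let $Y$ be the space of functions $v\in L^\infty_{loc}(\R^N\setminus\{0\})$ which vanish outside $U$ and satisfy
\[
\int|v|\,\min\{|x|,|x|^{-1}\}^{\frac{N+2s}2}\,d\nu<\infty,\qquad \iint_{S\times S}(\delta v)^2J\,d\nu\,d\nu<\infty
\]
for every annulus $S=\{r^{-1}<|x|<r\}$. Let $Y_c$ consist of its elements with compact support in $\R^N\setminus\{0\}$. The form
\[
\F(v,\varphi)=\frac12\iint\delta v\,\delta\varphi\,J\,d\nu\,d\nu+\int Vv\varphi\,d\nu
\]
converges absolutely on $Y\times Y_c$. Put $v^\rho(x)=v(x^\rho)$. By \eqref{inv}, the map $v\mapsto v^\rho$ preserves $Y$ and $Y_c$, and
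\begin{equation}\label{Finv}
\F(v^\rho,\varphi)=\F(v,\varphi^\rho).
\end{equation}
Since $|x|^{\pm\alpha}$ is smooth on annuli, $u\in X$ implies $\hat u\in Y$. For the same reason, $\phi\mapsto\hat\phi$ maps the elements of $X_c$ which vanish near the origin onto $Y_c$.

\begin{lemma}\label{rep}
If $u\in X$, and $\phi\in X_c$ vanishes near the origin, then $\E(u,\phi)=\F(\hat u,\hat\phi)$.
\end{lemma}

\begin{proof}
Let $v=\hat u$ and $\varphi=\hat\phi$. We have $K\,dx\,dy=(|x||y|)^\alpha J\,d\nu\,d\nu$ and
\[
(|x||y|)^\alpha\,\delta u\,\delta\phi=\delta v\,\delta\varphi+(e^{\alpha\tau}-1)(v\varphi)(x)+(e^{-\alpha\tau}-1)(v\varphi)(y).
\]
Multiply by $\frac12J$ and integrate over $\{|\tau|>\e\}$. By \eqref{int} and symmetry, the last two terms converge absolutely and together contribute
\[
\int(v\varphi)(x)\int_{\{|\tau|>\e\}}(e^{\alpha\tau}-1)J(x,y)\,d\nu(y)\,d\nu(x).
\]
For fixed $x$, the inversion in the sphere of radius $|x|$ preserves $\nu$ and $J(x,\cdot)$, and it changes the sign of $\tau$. We may therefore replace $e^{\alpha\tau}$ by $\cosh(\alpha\tau)$. Now let $\e\to0$.
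\end{proof}

\begin{corollary}\label{kelvin}
Let $u$ solve \eqref{G}, and put $v=\hat u$ and $\sigma=N-\alpha(q+1)$. For all $\rho>0$ and $\varphi\in Y_c$,
\begin{equation}\label{diff}
\F(v-v^\rho,\varphi)=\int_\Omega\bigl(|x|^\sigma v^q-|x^\rho|^\sigma(v^\rho)^q\bigr)\varphi\,d\nu .
\end{equation}
\end{corollary}

\begin{proof}
Lemma~\ref{rep} gives $\F(v,\varphi)=\int_\Omega|x|^\sigma v^q\varphi\,d\nu$. Apply this to $\varphi$ and to $\varphi^\rho$, and use \eqref{Finv}.
\end{proof}

Note that $\sigma>0$ for $q<q_*$ and $\sigma=0$ for $q=q_*$.

\section{A monotonicity result}\label{S4}

This section is devoted to the following alternative.

\begin{theorem}\label{alt}
Assume (H1)--(H3), $N>2s$ and $1<q\le q_*$. If $u\not\equiv0$ solves \eqref{G}, then one of the following holds.
\begin{itemize}
\item[(i)] For every $t>1$ we have $u(tx)\ge t^{-\alpha}u(x)$ for a.e. $x\in\R^N$.
\item[(ii)] $q=q_*$, and there is $\rho_*>0$ such that $u=u_{\rho_*}$, while $u\le u_\rho$ in $B_\rho$ for $0<\rho\le\rho_*$.
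\end{itemize}
\end{theorem}

We fix such a solution and put $v=\hat u$. For $\rho>0$ we consider the property
\[
(\mathcal C_\rho)\qquad u\le u_\rho\quad\text{in }B_\rho ,
\]
and the set $A_\rho=\{x\in B_\rho:u(x)>u_\rho(x)\}$, which is contained in $U$. The function $w=v-v^\rho$ belongs to $Y$ and satisfies $w^\rho=-w$. Since $\sigma\ge0$, and $|x|\le|x^\rho|$ in $B_\rho$, formula \eqref{diff} gives
\begin{equation}\label{ineq}
\F(w,\varphi)\le\int_\Omega|x|^\sigma\bigl(v^q-(v^\rho)^q\bigr)\varphi\,d\nu
\end{equation}
for all nonnegative $\varphi\in Y_c$ vanishing outside $B_\rho$.

\begin{lemma}\label{weakmp}
For every $R>0$ there is $\gamma>0$ such that $(\mathcal C_\rho)$ holds whenever $\rho\le R$ and $|A_\rho|\le\gamma$.
\end{lemma}

\begin{proof}
Write $B=B_\rho$ and $\psi=w^+1_B$. We first check that $\psi\in Y$. Only pairs with one point inside and one point outside $B$ need attention. For $x,y\in B$, the relation $w(y^\rho)=-w(y)$ and \eqref{mon} give
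\[
2\psi(x)^2J(x,y^\rho)\le(w(x)-w(y))^2J(x,y)+(w(x)-w(y^\rho))^2J(x,y^\rho).
\]
So on an annulus invariant under the inversion, the energy of $\psi$ is controlled by that of $w$.

For $T>0$ let $\eta_T(x)=\min\{1,(T+\log|x|)^+\}$ and $\varphi=\eta_T^2\psi\in Y_c$. The function $g=w-\psi\in Y$ satisfies $g\varphi=0$. For $y\in B$ we have $g(y)=-w^-(y)$ and $g(y^\rho)=w^-(y)-w^+(y)$. Therefore
\begin{align*}
\F(g,\varphi)&=-\iint\varphi(x)g(y)J\,d\nu\,d\nu\\
&=\iint_{B\times B}\varphi(x)\bigl[w^-(y)(J-J^\rho)+w^+(y)J^\rho\bigr]\,d\nu\,d\nu\ \ge0 .
\end{align*}
Thus $\F(\psi,\varphi)\le\F(w,\varphi)$. Where $\psi>0$, we have $v^q-(v^\rho)^q\le qv^{q-1}\psi$. Hence \eqref{prod} and \eqref{ineq} yield
\[
\F(\eta_T\psi,\eta_T\psi)\le q\int_\Omega|x|^\sigma v^{q-1}(\eta_T\psi)^2\,d\nu+\e_T,
\]
where
\[
\e_T=\frac12\int\psi(x)^2\int(\delta\eta_T)^2J\,d\nu(y)\,d\nu(x).
\]
We have $(\delta\eta_T)^2\le\min\{\tau^2,1\}$, and $\delta\eta_T\to0$ pointwise as $T\to\infty$. Moreover $0\le\psi\le v1_B\le C|x|^\alpha1_B$, so $\psi\in L^2(\nu)$. By \eqref{int} and dominated convergence, $\e_T\to0$.

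Let $\phi_T=|x|^{-\alpha}\eta_T\psi=\eta_T(u-u_\rho)^+1_B$, which belongs to $X_c$. By Lemma~\ref{rep}, the last inequality reads
\begin{equation}\label{sm}
\E(\phi_T,\phi_T)\le q\int_\Omega u^{q-1}\phi_T^2\,dx+\e_T .
\end{equation}
Choose $\gamma$ so that $c_1\gamma^{-2s/N}\ge1+q\|u\|_{L^\infty(B_R)}^{q-1}$. We may assume $|A_\rho|>0$. Then Lemma~\ref{small} and \eqref{sm} give $\int_\Omega\phi_T^2\,dx\le\e_T$. Since $\phi_T$ increases with $T$, it follows that $\psi=0$ in $\Omega$. Returning to \eqref{sm}, we obtain
\[
\int_{U\setminus\Omega}\phi_T(x)^2\int_\Omega K(x,y)\,dy\,dx\le\E(\phi_T,\phi_T)\le\e_T .
\]
By (H2), $\psi=0$ in $U\setminus\Omega$ as well. This proves $(\mathcal C_\rho)$.
\end{proof}

\begin{lemma}\label{strongmp}
If $(\mathcal C_\rho)$ holds, then either $u=u_\rho$ in $\R^N$, or $u<u_\rho$ in $U\cap B_\rho$.
\end{lemma}

\begin{proof}
Let $B=B_\rho$ and $z=-w$, so that $z\ge0$ in $B$. Let $\varphi\in Y_c$ have compact support in $B\setminus\{0\}$, and put $\kappa(x)=\int_BJ^\rho(x,y)\,d\nu(y)$. This function is bounded on the support of $\varphi$. The pairs with exactly one point in $B$ contribute to $\F(z,\varphi)$ the amount
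\[
\iint_{B\times B}(z(x)+z(y))\varphi(x)J^\rho\,d\nu\,d\nu
=2\int_B\kappa z\varphi\,d\nu-\frac12\iint_{B\times B}\delta z\,\delta\varphi\,J^\rho\,d\nu\,d\nu .
\]
Consequently
\[
\F(z,\varphi)=\frac12\iint_{B\times B}\delta z\,\delta\varphi\,(J-J^\rho)\,d\nu\,d\nu+\int_B(V+2\kappa)z\varphi\,d\nu .
\]
By \eqref{ineq} and $(\mathcal C_\rho)$, this is nonnegative when $\varphi\ge0$. We may thus apply Lemma~\ref{Picone} on $(B,\nu)$, with $M=J-J^\rho$, $W=V+2\kappa$, $h=0$ and any $\eta\in C_c^\infty((U\cap B)\setminus\{0\})$. It shows that
\[
\int_Bz(y)(J-J^\rho)(x,y)\,d\nu(y)=0\qquad\text{for a.e. }x\in U\cap B\text{ with }z(x)=0 .
\]
If these points form a set of positive measure, then \eqref{mon} and (H2) give first $z=0$ in $\Omega\cap B$, and then $z=0$ in $U\cap B$. Since $z$ vanishes outside $U$ and $z^\rho=-z$, we then have $u=u_\rho$ in $\R^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alt}]
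Since $|A_\rho|\le|B_\rho|$, Lemma~\ref{weakmp} gives $(\mathcal C_\rho)$ for all small $\rho$. Hence
\[
\rho_*=\sup\{\rho>0:(\mathcal C_{\rho'})\text{ holds for all }\rho'\le\rho\}>0 .
\]

Suppose that $\rho_*=\infty$. By Fubini's theorem, $v(x)\le v(x^\rho)$ for a.e. pair $(x,\rho)$ with $|x|<\rho$. Thus $v(x)\le v(tx)$ for a.e. pair $(x,t)$ with $t>1$. Dilations act continuously on $L^1_{loc}$, so (i) follows.

Suppose that $\rho_*<\infty$. The map $\rho\mapsto u_\rho$ is continuous with values in $L^1_{loc}(\R^N\setminus\{0\})$, so $(\mathcal C_{\rho_*})$ holds. If $u<u_{\rho_*}$ in $U\cap B_{\rho_*}$, then convergence in measure gives $|A_\rho|\to0$ as $\rho\downarrow\rho_*$. By Lemma~\ref{weakmp}, this contradicts the definition of $\rho_*$. Therefore $u=u_{\rho_*}$ by Lemma~\ref{strongmp}. Now \eqref{diff} shows that $(|x|^\sigma-|x^{\rho_*}|^\sigma)v^q=0$ in $\Omega$. As $v>0$ in $\Omega$ by Lemma~\ref{super}, we get $\sigma=0$. Thus (ii) holds.
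\end{proof}

\section{Proof of the Liouville theorem}\label{S5}

We prove the following more general statement.

\begin{theorem}\label{Tgen}
Assume (H1)--(H3), $N>2s$ and $0<q<q_*$. Then $u\equiv0$ is the only nonnegative solution of \eqref{G}.
\end{theorem}

\begin{proof}
Suppose that $u\not\equiv0$. By Lemma~\ref{super}, $u>0$ in $U$ and
\begin{equation}\label{pic}
\int_\Omega u^{q-1}\eta^2\,dx\le\E(\eta,\eta)\qquad\text{for all }\eta\in C_c^\infty(U).
\end{equation}
Fix a ball $D$ with $\overline D\subset\Omega\setminus\{0\}$, and a function $\eta\in C_c^\infty(\Omega)$ equal to $1$ on $D$. Inserting $\eta(\cdot/R)$ in \eqref{pic} gives
\begin{equation}\label{kap}
\int_Du(Rx)^{q-1}\,dx\le CR^{-2s}\qquad\text{for all }R>0 .
\end{equation}
For later use we note that \eqref{pic} and \eqref{kap} hold for every $q>0$.

If $q=1$, then \eqref{kap} fails for large $R$.

If $q<1$, Jensen's inequality and \eqref{kap} give $\int_Du(Rx)\,dx\ge cR^{2s/(1-q)}\ge cR^{2s}$ for $R\ge1$. On the other hand, $R^{-2s}\int_Du(Rx)\,dx\to0$, because $u(x)(1+|x|^{N+2s})^{-1}$ is integrable. This is a contradiction.

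If $1<q<q_*$, then alternative (i) of Theorem~\ref{alt} holds. For $R>1$ it gives
\[
\int_Du(Rx)^{q-1}\,dx\ge R^{-\alpha(q-1)}\int_Du^{q-1}\,dx .
\]
Since $\alpha(q-1)<2s$, this contradicts \eqref{kap} for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
For $N>2s$ this is a special case of Theorem~\ref{Tgen}. Let $N=1\le2s$, and suppose that $u\not\equiv0$. Then $u>0$, and \eqref{pic} holds with $U=\R$. There are $\eta_j\in C_c^\infty(\R)$, equal to $1$ on $[-1,1]$, whose $H^s(\R)$-seminorms tend to zero. One takes dilations of a fixed cutoff if $s>\frac12$, and logarithmic cutoffs if $s=\frac12$. Hence $\int_{\Omega\cap(-1,1)}u^{q-1}\,dx=0$, which is impossible.
\end{proof}

\section{Proof of the classification result}\label{S6}

Let $u$ be as in Theorem~\ref{T2}, and write $H=\R^N_+$. By Lemmas~\ref{super} and \ref{neu}, $u$ is positive almost everywhere and continuous in $\R^N\setminus\partial H$. The problem is invariant under translations parallel to $\partial H$, and under $u\mapsto\mu^\alpha u(\mu\,\cdot)$ for $\mu>0$. So Theorem~\ref{alt} applies with any $\xi\in\partial H$ as the origin.

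Put $\bar u(x)=|x_1|^\alpha u(x)$, and let $I_{\xi,\rho}$ be the inversion in $\partial B_\rho(\xi)$. The Kelvin transform of $u$ in this sphere equals $|x_1|^{-\alpha}\,\bar u\circ I_{\xi,\rho}$. For each $\xi\in\partial H$, one of the following therefore holds in $\R^N\setminus\partial H$.
\begin{itemize}
\item[(i)$_\xi$] $\bar u$ is nondecreasing along all rays starting at $\xi$.
\item[(ii)$_\xi$] There is $\rho(\xi)>0$ with $\bar u\circ I_{\xi,\rho(\xi)}=\bar u$, and $\bar u\le\bar u\circ I_{\xi,\rho}$ in $B_\rho(\xi)$ for all $\rho\le\rho(\xi)$.
\end{itemize}

\begin{lemma}\label{stop}
Property (ii)$_\xi$ holds for some $\xi\in\partial H$.
\end{lemma}

\begin{proof}
Suppose that (i)$_\xi$ holds for all $\xi$. If $x,y\in H$ and $x_1<y_1$, the line through $x$ and $y$ meets $\partial H$, and so $\bar u(x)\le\bar u(y)$. By continuity, $\bar u|_H$ is a nondecreasing function of $x_1$ alone. Since $\alpha(q-1)=2s$, estimate \eqref{kap} shows that this function is bounded. Being locally bounded, $u$ therefore satisfies $u\le C\min\{1,x_1^{-\alpha}\}$ in $H$.

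We choose an exponent $\beta$ as follows. If $N=1$, let $\beta=\alpha=\frac12-s$. If $N\ge2$, take any $\beta$ with $(\frac12-s)^+<\beta<\min\{\frac12,1-s\}$. In both cases $0<\beta<\frac12$ and $\beta\le\alpha$, so $u\le Cx_1^{-\beta}$ in $H$. Inserting this in \eqref{avg} gives
\begin{equation}\label{beta}
u(x)\le C|x_1|^{-\beta}\qquad\text{in }\R^N .
\end{equation}

Next, $\tilde u=2^\alpha u(2\,\cdot)$ is also a solution, and $z=\tilde u-u\ge0$ by (i)$_0$. We have $z\not\equiv0$, since otherwise $u(2^{-j}x)=2^{j\alpha}u(x)$ for all $j$, and $u$ would be unbounded near the origin. By convexity, $\tilde u^q-u^q\ge qu^{q-1}z$. Lemma~\ref{super} therefore yields the stability inequality
\[
q\int_Hu^{q-1}\eta^2\,dx\le\E_H(\eta,\eta)\qquad\text{for all }\eta\in X_c .
\]
We take $\eta=\zeta_Ru$ and use \eqref{cacc} and \eqref{beta}. As $2\beta<1$, we obtain
\[
(q-1)\int_Hu^{q+1}\zeta_R^2\,dx\le CR^{-2s}\int_{\R^N}\frac{|x_1|^{-2\beta}}{(1+|x|/R)^{N+2s}}\,dx=C'R^{N-2s-2\beta}.
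\]
Since $u|_H$ depends only on $x_1$, it follows that
\[
\int_0^{R/2}u(te_1)^{q+1}\,dt\le CR^{1-2s-2\beta}\qquad\text{for all }R>0 .
\]
If $N\ge2$, the exponent on the right is negative, so $u=0$ in $H$, a contradiction. If $N=1$, the exponent is zero, so $u\in L^{q+1}(0,\infty)$. But $u(t)\ge ct^{-\alpha}$ for large $t$ by monotonicity of $\bar u$, and $\alpha(q+1)=1$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Lemma~\ref{stop}, $u$ coincides with one of its Kelvin transforms. As $u$ is locally bounded, this gives
\begin{equation}\label{decay}
u(x)\le C(1+|x|^2)^{-\alpha}\qquad\text{in }\R^N .
\end{equation}
In particular $u\in L^{q+1}(\R^N)$ and $u\le C|x|^{-\alpha}$. So the right hand side of \eqref{cacc} is bounded uniformly in $R$, and Fatou's lemma gives $\E_H(u,u)<\infty$. Moreover, $\bar u\to0$ at infinity by \eqref{decay}. This rules out (i)$_\xi$, so (ii)$_\xi$ holds for every $\xi\in\partial H$.

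By \eqref{decay}, the set of maximum points of $\bar u$ in $H$ is nonempty and compact. Equip $H$ with the hyperbolic metric. A nonempty bounded subset of hyperbolic space has a unique circumcenter \cite[Proposition II.2.7]{BH}; let $P$ be the circumcenter of this set. Each $I_{\xi,\rho(\xi)}$ is a hyperbolic isometry which preserves $\bar u$, and so it fixes $P$. After a translation and a dilation we may assume that $P=e_1$. Then
\[
\rho(\xi)^2=|e_1-\xi|^2=1+|\xi|^2\qquad\text{for all }\xi\in\partial H .
\]

For $0<|t|<1$, consider the sphere $S_t=\{x:2x_1=t(1+|x|^2)\}$, which does not meet $\partial H$. Let $x,y\in S_t$ with $x_1\ne y_1$, and let $\xi$ be the point where the line through them meets $\partial H$. Then $x$ and $y$ lie on the same ray from $\xi$. The power of $\xi$ with respect to $S_t$ is $1+|\xi|^2$, so $|x-\xi||y-\xi|=\rho(\xi)^2$. Hence $y=I_{\xi,\rho(\xi)}x$ and $\bar u(x)=\bar u(y)$. Two distinct points of $S_t$ with the same first coordinate can both be compared with a third point. Thus $\bar u$ is constant on $S_t$, which means that
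\[
u(x)=(1+|x|^2)^{-\alpha}\,\Phi\Bigl(\frac{2x_1}{1+|x|^2}\Bigr)
\]
for some function $\Phi$ on $[-1,1]\setminus\{0\}$.

The function $\Phi$ is continuous because $u$ is, and bounded by \eqref{decay}. For $0<r<r'\le1$, property (ii)$_0$ with $\rho=\sqrt{rr'}$ gives $\bar u(re_1)\le\bar u(r'e_1)$. So $t^\alpha\Phi(t)$ is nondecreasing on $(0,1]$. Since $u>0$ almost everywhere, $\Phi$ is positive on $(0,1]$. By \eqref{avg} it is positive on $[-1,0)$ too. Undoing the normalization of $P$ completes the proof.
\end{proof}

\section{Proof of the a priori bounds}\label{S7}

Let $\Omega$ be a bounded Lipschitz domain, and let $u\ge0$ satisfy \eqref{weak} with $g\in L^\infty(\Omega)$. By \eqref{avg}, $u\le M:=\|u\|_{L^\infty(\Omega)}$ in all of $\R^N$. Formula \eqref{avg} also shows that $\E_\Omega(u,\phi)=0$ for every bounded $\phi$ vanishing near $\overline\Omega$. Hence \eqref{weak} extends to all bounded $\phi\in X$.

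The following lemma keeps the rescaled solutions from vanishing in the limit. It replaces the use of boundary regularity.

\begin{lemma}\label{mass}
Suppose that $M>0$ and $g\le G$ for a constant $G>0$. There are $c=c(N,s,\Omega)>0$ and a point $x\in\Omega$ such that
\[
\bigl|\{y\in\Omega\cap B_r(x):u(y)>M/2\}\bigr|\ge cr^N\qquad\text{for }0<r\le c\min\{1,(M/G)^{1/(2s)}\}.
\]
\end{lemma}

\begin{proof}
Let $\phi=(u-\frac34M)^+$ and $E=\{y\in\Omega:u(y)\le M/2\}$. Since $\delta u\,\delta\phi\ge0$ everywhere,
\[
\frac{c_{N,s}M}4\int_\Omega\phi(x)\int_E\frac{dy}{|x-y|^{N+2s}}\,dx\le\E_\Omega(u,\phi)\le G\int_\Omega\phi\,dx .
\]
As $\int_\Omega\phi\,dx>0$, there is $x\in\Omega$ at which the inner integral is at most $CG/M$. Then $|E\cap B_r(x)|\le C(G/M)r^{N+2s}$. Since $|\Omega\cap B_r(x)|\ge c'r^N$ for $r\le1$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Suppose that there are $A_k\ge1$, nonlinearities $f_k$ and solutions $u_k$ such that $M_k=\|u_k\|_{L^\infty(\Omega)}$ satisfies $M_k/A_k\to\infty$. Then $|f_k(x,u_k)|\le CM_k^q$. Let $x_k$ be the point given by Lemma~\ref{mass} with $G=CM_k^q$, and put
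\[
r_k=M_k^{-\frac{q-1}{2s}},\qquad\Omega_k=\frac{\Omega-x_k}{r_k},\qquad v_k(x)=\frac{u_k(x_k+r_kx)}{M_k}.
\]
Then $0\le v_k\le1$ in $\R^N$, and $v_k$ satisfies \eqref{weak} in $\Omega_k$ with a right hand side $g_k$ such that
\[
\|g_k-b(x_k+r_k\,\cdot)\,v_k^q\|_{L^\infty(\Omega_k)}\to0 .
\]
By the choice of $x_k$, there are $r_0,c>0$ with
\begin{equation}\label{nonzero}
\int_{\Omega_k\cap B_{r_0}}v_k\,dx\ge c\qquad\text{for all large }k .
\end{equation}

Passing to a subsequence, we may assume that $x_k\to x_0$ and $\Omega_k\to\Omega_\infty$. Here $\Omega_\infty$ is $\R^N$ or a rotated Lipschitz epigraph, and in the second case the boundaries converge locally uniformly as graphs. By hypothesis, $\Omega_\infty$ is a translate of a cone.

From \eqref{cacc} we get, for each $R>0$,
\begin{equation}\label{bd}
\sup_k\iint_{Q_{\Omega_k}\cap(B_R\times B_R)}\frac{(\delta v_k)^2}{|x-y|^{N+2s}}\,dx\,dy<\infty .
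\end{equation}
On balls, $H^s$ embeds compactly in $L^2$. So a further subsequence of $v_k$ converges a.e. in $\Omega_\infty$. By \eqref{avg} and dominated convergence, it also converges at every point outside $\overline{\Omega_\infty}$. Let $v$ be the limit. By Fatou's lemma, $v$ belongs to the space $X$ associated with $\Omega_\infty$, and $v\not\equiv0$ by \eqref{nonzero}.

The functions $1_{Q_{\Omega_k}}\delta v_k\,|x-y|^{-(N+2s)/2}$ converge almost everywhere. By \eqref{bd} they also converge weakly in $L^2(B_R\times B_R)$. Let $\phi\in C_c^\infty(B_{R/2})$. We use this weak convergence on $B_R\times B_R$, and dominated convergence on its complement, to obtain
\[
\E_{\Omega_\infty}(v,\phi)=b(x_0)\int_{\Omega_\infty}v^q\phi\,dx .
\]
By Lemma~\ref{dens} below, this identity holds for all $\phi\in X_c$. So a translate of $b(x_0)^{1/(q-1)}v$ is a nontrivial solution of \eqref{P} in a cone, contrary to Theorem~\ref{T1}.
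\end{proof}

\begin{proof}[Proof of Corollary~\ref{C4}]
Let $M=\|u\|_{L^\infty(\Omega)}>0$. Theorem~\ref{T3} with $b=1$, $q_0=1$ and $A^{q-1}=\max\{1,\lambda\}$ gives $M^{q-1}\le C\max\{1,\lambda\}$. This is the required bound if $\lambda\ge1$.

Let $\lambda\le1$, so that $M\le C$. Lemma~\ref{mass} with $G=M^q$ shows that $u>M/2$ on a subset of $\Omega$ of measure at least $c$. Testing the equation with $\phi=1$ gives
\[
cM^q\le\int_\Omega u^q\,dx=\lambda\int_\Omega u\,dx\le\lambda|\Omega|M .
\]
Hence $M^{q-1}\le C\lambda$ in this case too.

Finally, let $m$ be the mean value of $u$ in $\Omega$, and let $d$ be the diameter of $\Omega$. Testing with $u-m$, we find
\begin{align*}
\frac{c_{N,s}|\Omega|}{d^{N+2s}}\int_\Omega(u-m)^2\,dx\le\E_\Omega(u,u)
&\le\int_\Omega(u^q-m^q)(u-m)\,dx\\
&\le qC\lambda\int_\Omega(u-m)^2\,dx .
\end{align*}
For small $\lambda$ this forces $u=m$ in $\Omega$, and then in $\R^N$ by \eqref{avg}. The equation gives $m^{q-1}=\lambda$.
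\end{proof}

\section{Appendix: Test functions and boundedness of finite energy solutions}

The first lemma was used in Section~\ref{S7}. Density results of this kind are known, see \cite{FK}. We include the short proof for epigraphs.

\begin{lemma}\label{dens}
Let $\Omega$ be $\R^N$ or a Lipschitz epigraph, let $u\in X$, and let $g\in L^\infty_{loc}(\R^N)$. If \eqref{weak} holds for all $\phi\in C_c^\infty(\R^N)$, then it holds for all $\phi\in X_c$.
\end{lemma}

\begin{proof}
There is an open cone $\Gamma$ with $\Omega+\Gamma\subset\Omega$. Take a nonnegative $\varrho\in C_c^\infty(\Gamma)$ with integral $1$. For $\phi\in X_c$, put $\phi_\e(x)=\int\varrho(y)\phi(x+\e y)\,dy$. The function
\[
\Psi(x,h)=1_\Omega(x)\,\frac{\phi(x+h)-\phi(x)}{|h|^{(N+2s)/2}}
\]
belongs to $L^2(\R^{2N})$. For $x\in\Omega$, the corresponding function for $\phi_\e$ equals $\int\varrho(y)\Psi(x+\e y,h)\,dy$. By continuity of translations in $L^2$, we get $\E_\Omega(\phi_\e-\phi,\phi_\e-\phi)\to0$ as $\e\to0$. Moreover, the functions $\phi_\e$ are smooth, are supported in a fixed ball, and converge to $\phi$ in $L^1$. Hence we may pass to the limit on both sides of \eqref{weak}.
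\end{proof}

The second lemma shows that the functions in Theorem~\ref{TCTW}(i) are solutions in our sense. Its proof is the usual truncation argument.

\begin{lemma}
Let $N>2s$, $q=q_*$ and $H=\R^N_+$. Let $u\ge0$ have finite energy and satisfy $\E_H(u,\phi)=\int_Hu^q\phi\,dx$ for all $\phi$ of finite energy. Then $u\in L^\infty(\R^N)$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ denote the norm of $L^{q+1}(H)$. We use the Sobolev inequality $S\|\phi\|^2\le\E_H(\phi,\phi)$ for $\phi$ of finite energy, where $S>0$; see \cite{MN}. For $t>0$ let $w=(u-t)^+$ and $a(t)=|\{x\in H:u>t\}|$. Testing with $w$ gives
\[
S\|w\|^2\le2^q\|w\|^{q+1}+2^qt^q\|w\|\,a(t)^{\frac q{q+1}} .
\]
For large $t$ the first term on the right can be absorbed, since $\|w\|\to0$. For large $T$ and $T\le t<t'\le2T$, it follows that
\[
(t'-t)\,a(t')^{\frac1{q+1}}\le\|w\|\le CT^qa(t)^{\frac q{q+1}} .
\]
The numbers $y_j=T^{q+1}a((2-2^{-j})T)$ thus satisfy $y_{j+1}\le C2^{(q+1)j}y_j^q$, with $C$ independent of $T$. Since $u\in L^{q+1}(H)$, we have $y_0\to0$ as $T\to\infty$. So $y_j\to0$ if $T$ is large enough, and $u\le2T$ in $H$. Test functions supported outside $\overline H$ give \eqref{avg}, which extends this bound to $\R^N$.
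\end{proof}

\end{document}
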